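\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V_\Delta}

\begin{document}

\title[Oscillatory singular integrals on rectangular atoms]{Two-parameter oscillatory singular integrals on rectangular atoms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bakas, Latorre, Rinc\'on and Wright determined the spaces of polynomial phases, spanned by monomials, for which the modulated double Hilbert transform of a rectangular atom is uniformly integrable away from the atom. We give a short proof of their theorem. A single comparison, valid at all the relevant scales, replaces the operator by an iteration of two one-parameter operators, and the condition on the monomials can be read off from the two factors. The converse follows from a scaling limit and Fatou's lemma. The only oscillatory integral estimate we quote is van der Corput's lemma for polynomials.
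\end{abstract}

\maketitle

\section{Introduction}

A partial Fourier transform turns a singular Radon transform along a polynomial graph into a family of convolution operators with kernels $e^{iP}K$, where $K$ is a singular kernel and $P$ runs over a vector space of real polynomials. This is one reason to look for estimates on such operators which do not depend on the coefficients of $P$.

When $K$ is a classical Calder\'on--Zygmund kernel, estimates of this kind were proved on $L^p$, $1<p<\infty$, by Ricci and Stein \cite{RS1}, and in the weak $(1,1)$ sense by Chanillo and Christ \cite{CC}; see \cite{IKM} for a recent elementary approach on the line. On the Hardy space $H^1$ they are due to Hu and Pan \cite{HP}, under the hypothesis that $P$ has no linear term. The effect of a linear term is quantified in \cite{ACP}.

We are concerned with the two-parameter operator
$$
S_Pf(x,y) \ = \ p.v.\iint_{\R^2} f(x-s,y-t)\,e^{iP(s,t)}\,\frac{ds\,dt}{st}.
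$$
Given a finite set $\Delta\subset\mathbb N_0^2$, write $\V$ for the real span of the monomials $x^jy^k$ with $(j,k)\in\Delta$. By work of Ricci and Stein \cite{RS2}, the operators $S_P$, $P\in\V$, are uniformly bounded on $L^2$ exactly when $jk$ is even throughout $\Delta$.

The endpoint theory was begun by Bakas, Latorre, Rinc\'on and Wright \cite{BLRW}. A \emph{rectangular atom} on an axis-parallel rectangle $R$ is a function $a$ which vanishes off $R$, satisfies $\|a\|_2\le |R|^{-1/2}$, and has integral zero on almost every horizontal and almost every vertical line. The estimate in question is
\begin{equation}\label{main}
\iint_{\R^2\setminus\gamma R}|S_Pa(x,y)|\,dx\,dy \ \le \ C,
\end{equation}
where $\gamma R$ is the concentric dilate of $R$. Put $\Delta_j=\{k:(j,k)\in\Delta\}$ and $\Delta^k=\{j:(j,k)\in\Delta\}$.

\begin{theorem}[\cite{BLRW}]\label{thm}
Let $\Delta\subset\mathbb N_0^2\setminus\{(0,0)\}$ be finite and let $\gamma\ge2$. There is a constant $C$ such that \eqref{main} holds for every $P\in\V$, every rectangle $R$ and every rectangular atom $a$ on $R$ if and only if
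$$
{\rm (a)}\ \ (1,0),(0,1)\notin\Delta
\qquad\text{and}\qquad
{\rm (b)}\ \ |\Delta_0||\Delta_1|=|\Delta^0||\Delta^1|=0 .
$$
\end{theorem}

In \cite{BLRW} this is combined with the $L^2$ theory to characterise uniform boundedness from the rectangular Hardy space to $L^1$. The proof of sufficiency given there sorts the dyadic scales according to the dominant monomial of $P$. When that monomial is a pure power, the scales are sorted again according to a second monomial, and then divided into four further classes. Several comparison operators and $T^*T$ estimates are needed, and two of the resulting pieces are referred to the arguments of \cite{HP}. We know of no other proof in the literature.

Our proof needs none of this sorting. Write
\begin{equation}\label{split}
P(x,y)=P_0(y)+Q(x,y),\qquad P_0(y)=P(0,y).
\end{equation}
Where the second variable has the larger scale, we replace the phase $P(x-s,y-t)$ by $P_0(y-t)+Q(x-s,y)$. There are two points.

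First, if $Q$ is measured by the sum of all its rescaled coefficients, then one $T^*T$ estimate, for functions of one variable, and one summation control the whole error. This step uses only (a).

Second, the new operator factors. It is a one-dimensional oscillatory singular integral with phase $P_0$, followed by another with phase $Q(\cdot,y)$. Condition (b) says that either the first has no oscillation or the second has no linear term, and one-parameter estimates finish the proof.

Several ingredients are borrowed. The modified phase is the one used in \cite[Section 4]{BLRW} on the scales where a pure power dominates, and Proposition \ref{decay} is a variant of the $T^*T$ bounds of that paper. Playing such a bound against the mean value theorem is a device which goes back at least to \cite{RS1} and \cite{HP}. For the necessity we use the atom and the polynomials of \cite[Section 5]{BLRW}, but we pass to a limit, so that there are no error terms to estimate. (The longer computation in \cite{BLRW} also gives a logarithmic rate of divergence, which the theorem does not require.)

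\medskip
\noindent{\bf Notation.} Fix an integer $d\ge2$ such that $j+k\le d$ on $\Delta$, and put $\delta=1/(2d)$. All polynomials are real and of degree at most $d$, and $\|\Phi\|$ is the sum of the absolute values of the \emph{non-constant} coefficients of $\Phi$. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $d$ and on the cutoff $\psi$ fixed below. The letters $u,v$ denote elements of $\D=\{2^p:p\in\mathbb Z\}$, and $u_+=\max(u,1)$. Finally $I=[-1,1]$, functions in $L^2(I)$ are extended by zero to $\R$, and $L^2_0(I)$ consists of those with integral zero.

\section{A truncated formulation and some preliminary estimates}\label{prelim}

Fix a smooth, real, odd function $\psi$, supported in $\{1/2\le|x|\le2\}$, whose dilates $\psi_u(x)=u^{-1}\psi(x/u)$ satisfy $\sum_u\psi_u(x)=1/x$ for $x\ne0$. Let $T_{u,v}$ be convolution with $e^{iP(x,y)}\psi_u(x)\psi_v(y)$. As in \cite{BLRW}, we prove the sufficiency for arbitrary dyadic truncations.

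\begin{theorem}\label{trunc}
Assume {\rm (a)} and {\rm (b)}. For every $P\in\V$, every finite $\F\subset\D^2$ and every rectangular atom $a$ on $I^2$,
$$
\Bigl\|\sum_{(u,v)\in\F}T_{u,v}a\Bigr\|_{L^1(\R^2\setminus[-2,2]^2)} \ \lesssim \ 1 .
$$
\end{theorem}

This implies \eqref{main} for all $\gamma\ge2$. Indeed, $S_P$ commutes with translations, and dilations of the two coordinates preserve $\V$ and $ds\,dt/st$, so we may take $R=I^2$. The distribution $S_Pa$ is locally in $L^2$, because the product of $p.v.\,1/st$ with a test function has bounded Fourier transform. It is the limit, in the sense of distributions, of the sums of $T_{u,v}a$ over $M^{-1}\le u,v\le M$, and an $L^1$ bound on an open set passes to such a limit by duality.

We quote the standard van der Corput estimate for polynomials. It is stated for the unit ball in \cite[Proposition 2.1]{SW2}, and a dilation gives the following form.

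\begin{lemma}\label{vdc}
Let $B\subset\R^n$ be a closed ball centred at the origin, $\Omega\subset B$ a convex set and $\chi\in C^1(B)$. For every polynomial $\Phi$,
$$
\Bigl|\int_\Omega e^{i\Phi}\chi\Bigr| \ \le \ C_{d,B}\,\|\Phi\|^{-1/d}\,\sup_B\,(|\chi|+|\nabla\chi|).
$$
\end{lemma}

Call a non-negative sequence $(\lambda_u)$ \emph{lacunary} if $\lambda_{2u}\ge2\lambda_u$ for all $u$. For such a sequence and any $\theta>0$,
\begin{equation}\label{sum}
\sum_u\min(\theta\lambda_u,\lambda_u^{-\delta}) \ \lesssim \ \theta^{\delta/(1+\delta)},
\end{equation}
as one sees by splitting at $\lambda_u=\theta^{-1/(1+\delta)}$ and summing two geometric series. Here $0^{-\delta}=\infty$.

For a polynomial $\phi$ of one variable, put $K_u^\phi=e^{i\phi}\psi_u$. The next proposition is our only $T^*T$ estimate.

\begin{proposition}\label{decay}
Let $Q(x,y)=\sum c_{jk}x^jy^k$, where every term has $j\ge1$ and $j+k\ge2$, and put
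$$
\lambda(u,v) \ = \ \frac1{u_+}\sum|c_{jk}|\,u^jv^k .
$$
Then for all $u,v$ and all $f\in L^2(I)$,
$$
\frac{u_+}{v}\int_{|y|\le3v}\bigl\|K_u^{Q(\cdot,y)}*f\bigr\|_2^2\,dy \ \lesssim \ \lambda(u,v)^{-2\delta}\,\|f\|_2^2 .
$$
\end{proposition}

\begin{proof}
Let $G(x,y)=Q(ux,vy)$ and $D_hG(x,y)=G(x+h,y)-G(x,y)$. Expanding the square and rescaling, we find that the left side equals
$$
\frac{u_+}{u}\iint f(s)\overline{f(s')}\,L\Bigl(\frac{s'-s}{u}\Bigr)\,ds\,ds',
$$
where
$$
L(h)=\int_{-3}^3\int_{-2}^2e^{iD_hG(x,y)}\,\psi(x+h)\psi(x)\,dx\,dy .
$$
Now $L(h)=0$ for $|h|>4$, and $|s'-s|\le2$, so only the values $|h|\le4/u_+$ matter. Since $2|f(s)f(s')|\le|f(s)|^2+|f(s')|^2$, the left side is at most
\begin{equation}\label{schur}
\|f\|_2^2\ u_+\int_{|h|\le4/u_+}|L(h)|\,dh .
\end{equation}

On polynomials of degree at most $d$ we have $1+D_h=\exp(h\partial_x)$, and hence Newton's formula
$$
h\,\partial_x \ = \ \sum_{m=1}^d\frac{(-1)^{m-1}}{m}\,D_h^m .
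$$
For $|h|\le4$ we have $\|D_h\Phi\|\lesssim\|\Phi\|$ for every $\Phi$, because $D_h$ annihilates constants. Thus $|h|\,\|\partial_xG\|\lesssim\|D_hG\|$. By hypothesis $\partial_x$ sends each monomial of $G$ to a non-constant monomial, so $\|\partial_xG\|\ge\|G\|=u_+\lambda(u,v)$. Lemma \ref{vdc} now gives
$$
|L(h)| \ \lesssim \ \bigl(|h|\,u_+\lambda(u,v)\bigr)^{-2\delta}.
$$
As $2\delta<1$, inserting this in \eqref{schur} completes the proof.
\end{proof}

We shall also need three facts in one dimension. Part (i) below goes back to Stein and Wainger \cite{SW1}, and part (iii) is a form of the theorem of Hu and Pan \cite{HP}. At this point their proofs take only a few lines, so we include them.

\begin{lemma}\label{one}
Let $\phi$ be a polynomial of one variable, let $\mathcal G\subset\D$ be finite, and let $Hf=\sum_{u\in\mathcal G}K_u^\phi*f$.
\begin{itemize}
\item[(i)] $\|Hf\|_2\lesssim\|f\|_2$ for all $f\in L^2(\R)$.
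\item[(ii)] If $\phi'(0)=0$, there are positive numbers $\epsilon_u=\epsilon_u(\phi)$ with $\sum_{u\ge1}\epsilon_u\lesssim1$ such that
$$
u^{1/2}\|K_u^\phi*f\|_2 \ \lesssim \ \epsilon_u\|f\|_2\qquad\text{for all } u\ge1,\ f\in L^2_0(I).
$$
When $\phi=0$ one can take $\epsilon_u=1/u$.
\item[(iii)] If $\phi'(0)=0$, then $\|Hf\|_1\lesssim\|f\|_2$ for all $f\in L^2_0(I)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $\xi\in\R$ and put $\Phi_u(x)=\phi(ux)-\xi ux$, so that $\widehat{K_u^\phi}(\xi)=\int e^{i\Phi_u}\psi$. By $\int\psi=0$ and Lemma \ref{vdc},
$$
\bigl|\widehat{K_u^\phi}(\xi)\bigr| \ \lesssim \ \min\bigl(\|\Phi_u\|,\|\Phi_u\|^{-\delta}\bigr).
$$
The sequence $\|\Phi_u\|$ is lacunary, so \eqref{sum} bounds the multiplier of $H$.

(ii) Put $\lambda_u=u^{-1}\|\phi(u\,\cdot)\|$. This sequence is lacunary because $\phi$ has no linear term. The derivative of $K_u^\phi$ is $O(u^{-1}(u^{-1}+\lambda_u))$, the function $f$ has integral zero, and $K_u^\phi*f$ is supported in $[-3u,3u]$. Hence
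$$
u^{1/2}\|K_u^\phi*f\|_2 \ \lesssim \ (u^{-1}+\lambda_u)\|f\|_2 .
$$
Proposition \ref{decay}, with $Q(x,y)=\phi(x)-\phi(0)$, bounds the same quantity by a constant times $\lambda_u^{-\delta}\|f\|_2$. So we may take $\epsilon_u=u^{-1}+\min(\lambda_u,\lambda_u^{-\delta})$ and sum by \eqref{sum}.

(iii) The terms with $u<1$ add up to a function supported in $[-2,2]$, to which we apply the Cauchy--Schwarz inequality and (i). Each term with $u\ge1$ has $L^1$ norm $\lesssim\epsilon_u\|f\|_2$, by the Cauchy--Schwarz inequality and (ii).
\end{proof}

\section{Proof of Theorem \ref{thm} -- the first half of the sufficiency part}\label{first}

Let $P$, $\F$ and $a$ be as in Theorem \ref{trunc}. If $u,v<1$, then $T_{u,v}a$ is supported in $[-2,2]^2$ and can be discarded. Every other pair has $v\ge u_+$ or $u\ge v_+$, and the hypotheses are symmetric in the two variables. It is therefore enough to show that
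\begin{equation}\label{goal}
\Bigl\|\sum_{(u,v)\in\F}T_{u,v}a\Bigr\|_{L^1(\R^2)}\lesssim1
\qquad\text{when }\F\subset\{(u,v):v\ge u_+\}.
\end{equation}

Split $P$ as in \eqref{split}. By (a) we have $P_0'(0)=0$, and $Q$ satisfies the hypothesis of Proposition \ref{decay}. With $a_t=a(\cdot,t)$,
$$
T_{u,v}a(x,y)=\int_I K_v^{P_0}(y-t)\,\bigl(K_u^{Q(\cdot,y-t)}*a_t\bigr)(x)\,dt .
$$
We compare this with
$$
U_{u,v}a(x,y)=\int_I K_v^{P_0}(y-t)\,\bigl(K_u^{Q(\cdot,y)}*a_t\bigr)(x)\,dt .
$$

\begin{proposition}\label{freeze}
If {\rm (a)} holds, then
$$
\sum_{(u,v):\,v\ge u_+}\|T_{u,v}a-U_{u,v}a\|_1 \ \lesssim \ 1 .
$$
\end{proposition}

\begin{proof}
Write $\lambda=\lambda(u,v)$ and $\theta=u_+/v\le1$. The norm in the sum is $\lesssim\int_IE(t)\,dt$, where
$$
E(t)=\frac1v\int_{|y-t|\le2v}\bigl\|\bigl(K_u^{Q(\cdot,y-t)}-K_u^{Q(\cdot,y)}\bigr)*a_t\bigr\|_1\,dy .
$$
Since $v\ge1$, both $y$ and $y-t$ lie in $[-3v,3v]$ here.

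For $|x|\le2u$ and $|y|\le3v$ we have $|\partial_yQ(x,y)|\lesssim v^{-1}\sum|c_{jk}|u^jv^k=\theta\lambda$. So the two kernels differ by $O(\theta\lambda)$ in $L^1$, and $E(t)\lesssim\theta\lambda\|a_t\|_2$.

We can also estimate the two convolutions separately. Each is supported in $[-3u_+,3u_+]$, so the Cauchy--Schwarz inequality in $(x,y)$ and Proposition \ref{decay} give
$$
E(t) \ \lesssim \ \Bigl(\frac{u_+}{v}\int_{|y|\le3v}\bigl\|K_u^{Q(\cdot,y)}*a_t\bigr\|_2^2\,dy\Bigr)^{1/2} \ \lesssim \ \lambda^{-\delta}\|a_t\|_2 .
$$
Since $\int_I\|a_t\|_2\,dt\lesssim1$, we conclude that
$$
\|T_{u,v}a-U_{u,v}a\|_1 \ \lesssim \ \min(\theta\lambda,\lambda^{-\delta}).
$$

We sum first with $\theta$ held fixed. The sequence
$$
\lambda(u,u_+/\theta) \ = \ \sum|c_{jk}|\,\theta^{-k}\,u^j\,u_+^{k-1},\qquad u\in\D,
$$
is lacunary: doubling $u$ multiplies the $(j,k)$ term by $2^j\ge2$ if $u<1$, and by $2^{j+k-1}\ge2$ if $u\ge1$. By \eqref{sum}, the pairs with a given $\theta$ contribute $O(\theta^{\delta/(1+\delta)})$, and this is summable over $\theta=1,\frac12,\frac14,\dots$.
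\end{proof}

It remains to prove \eqref{goal} with $U_{u,v}$ in place of $T_{u,v}$. Define
$$
b_v(s,y)=\int_IK_v^{P_0}(y-t)\,a(s,t)\,dt,
\qquad
H_{v,y}f=\sum_{u:\,(u,v)\in\F}K_u^{Q(\cdot,y)}*f .
$$
Carrying out the $t$ integration first, we obtain the factorisation
\begin{equation}\label{factor}
\sum_{(u,v)\in\F}U_{u,v}a(\cdot,y) \ = \ \sum_{v\ge1}H_{v,y}\bigl[b_v(\cdot,y)\bigr].
\end{equation}
This formula shows where (b) comes from. If $\Delta_1\neq\emptyset$, the phase of $H_{v,y}$ may be linear, which destroys the cancellation of $b_v(\cdot,y)$. If also $\Delta_0\ne\emptyset$, then $b_v$ need not be small enough to make up for this. We confirm this in the next section, and estimate \eqref{factor} in Section \ref{second}.

\section{Proof of Theorem \ref{thm} -- the necessity part}\label{nec}

Let $g=\frac12\operatorname{sgn}$ on $I$ and $g=0$ elsewhere, so that $a(s,t)=g(s)g(t)$ is a rectangular atom on $I^2$. For $x>1$ put
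$$
B_\xi(x)=\int_I\frac{e^{-i\xi s}g(s)}{x-s}\,ds .
$$
As $x\to\infty$ we have $B_\xi(x)=\widehat g(\xi)/x+O(x^{-2})$, where $\widehat g(\xi)=-i(1-\cos\xi)/\xi$. Therefore
\begin{equation}\label{diverge}
\widehat g(\xi)\ne0\quad\text{and}\quad\int_\gamma^\infty|B_\xi(x)|\,dx=\infty\qquad\text{for }0<\xi\le1 .
\end{equation}

Suppose that (a) fails, say $(1,0)\in\Delta$, and take $P(x,y)=x$. Then $|S_Pa(x,y)|=|B_1(x)|\,|B_0(y)|$ for $x,y>\gamma$. Since $B_0(y)>0$, the integral in \eqref{main} is infinite.

Suppose that (a) holds and (b) fails. By symmetry we may assume that $(1,k),(0,m)\in\Delta$ for some $k\ge1$ and $m\ge2$. For large integers $N$, take
$$
P_N(x,y)=x\,(y/N)^k+N\,(y/N)^m .
$$
Fix $x>\gamma$ and $w\in J=[\frac1{2m},\frac1m]$. As $N\to\infty$,
$$
P_N(x-s,Nw-t)-P_N(x,Nw)\to-w^ks-mw^{m-1}t,
\qquad \frac{N}{Nw-t}\to\frac1w,
$$
uniformly for $(s,t)\in I^2$. Consequently
$$
N\,|S_{P_N}a(x,Nw)| \ \to \ w^{-1}\,|\widehat g(mw^{m-1})|\,|B_{w^k}(x)| .
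$$
Substituting $y=Nw$ and applying Fatou's lemma, we get
$$
\liminf_{N\to\infty}\iint_{\R^2\setminus\gamma I^2}|S_{P_N}a|
\ \ge \ \int_J\frac{|\widehat g(mw^{m-1})|}{w}\int_\gamma^\infty|B_{w^k}(x)|\,dx\,dw .
$$
For $w\in J$ both $w^k$ and $mw^{m-1}$ lie in $(0,1]$, so the right side is infinite by \eqref{diverge}. Thus \eqref{main} cannot hold uniformly on $\V$.

\section{Proof of Theorem \ref{thm} -- the second half of the sufficiency part}\label{second}

We return to the setting of Section \ref{first}. By Proposition \ref{freeze} and \eqref{factor}, it suffices to bound
$$
\Sigma \ = \ \sum_{v\ge1}\int_\R\bigl\|H_{v,y}[b_v(\cdot,y)]\bigr\|_1\,dy .
$$
The cancellation of $a$ in the first variable shows that $b_v(\cdot,y)\in L^2_0(I)$ for each $y$. The cancellation in the second variable allows us to apply Lemma \ref{one}(ii), with $\phi=P_0$, to almost every $a(s,\cdot)$. Since $b_v$ vanishes for $|y|>3v$, this gives
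\begin{equation}\label{bv}
\int_\R\|b_v(\cdot,y)\|_2\,dy \ \lesssim \ v^{1/2}\|b_v\|_{L^2(\R^2)} \ \lesssim \ \epsilon_v\|a\|_2 \ \le \ \epsilon_v,
\end{equation}
where $\epsilon_v=\epsilon_v(P_0)$. By (b), one of $\Delta_1$ and $\Delta_0$ is empty.

If $\Delta_1=\emptyset$, then none of the polynomials $Q(\cdot,y)$ has a linear term. Lemma \ref{one}(iii) and \eqref{bv} give $\Sigma\lesssim\sum_{v\ge1}\epsilon_v\lesssim1$.

If $\Delta_0=\emptyset$, then $P_0=0$ and $\epsilon_v=1/v$. Since $u\le v$ on $\F$, the function $H_{v,y}[b_v(\cdot,y)]$ is supported in $[-3v,3v]$. The Cauchy--Schwarz inequality, Lemma \ref{one}(i) and \eqref{bv} give $\Sigma\lesssim\sum_{v\ge1}v^{1/2}v^{-1}\lesssim1$, the sum being over dyadic $v$.

This proves \eqref{goal}, and with it Theorems \ref{trunc} and \ref{thm}. \qed

\end{document}
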